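# Impact of Record Length on the Number of Embedding Views Needed for Cross Mapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The skill of convergent cross mapping (CCM) on noisy data depends strongly on the time lag. To avoid sweeping the lag, it is usually chosen from each signal separately, for example by maximizing mutual information in discrete Legendre coordinates. Such criteria come without guarantees. In this work, it is first shown that over long lag ranges any of them can lose almost all of the correlation that a sweep would find. An alternative view is then constructed by binning Legendre coordinates on a random grid. For any finite record with white Gaussian noise and any bounded partner signal, its out-of-sample error is at most the ideal error of the best lag plus two explicit terms that do not involve the partner. Finally, the number of views needed to replace a sweep is determined. If the signal has entropy rate $h$, the lags span a time $\Lambda$, and the record has $n$ samples, this number is $h\Lambda/\ln n$, rounded up. The constant is sharp in the limit of long records, fine sampling and small noise.

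## I. INTRODUCTION

Convergent cross mapping (CCM) [1] looks for causal links by asking whether one signal can be reconstructed from near neighbors among the delay vectors of another. Takens' theorem [2] supports this for generic lags when data are clean and unlimited. With a finite noisy record, the lag can decide whether a link is seen at all. The direct remedy is to sweep the lag and keep the best reconstruction, which multiplies the cost for every pair of signals by the number of lags.

Martin, Koo and Eckhardt [3] proposed to avoid the sweep by taking the shorter of the two lags that maximize mutual information in stretched discrete Legendre coordinates. On Hall thruster data, this tracked the swept optimum better than the first minimum rule of Fraser and Swinney [4]. Other criteria use noise amplification [5, 6], curvature [7] or persistent homology [8], and Reference [9] searches nonuniform lags for a chosen objective. Recent work quantifies information loss in delay maps [10] and ranks observables by entropy [11]. None of these bounds the skill lost relative to the sweep. It has also been argued that an embedding can only be optimal for a given purpose [12], and propagation delays are known to affect which lags are useful [13, 14].

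The goal of this work is to determine how much of the sweep can be avoided with a guarantee for every partner signal. The answer is that $J$ views built from one signal can match the entire sweep when

$$J\ln n>h\Lambda, \tag{1}$$

and cannot when the inequality is reversed. Theorem 6 gives the precise statement. In particular, one view suffices for a long enough record, although no single lag does in general.

The closest earlier result is that a window of duration $\Lambda$ takes about $e^{h\Lambda}$ samples to recur [15]. Reference [16] applies this to forecasting, and Reference [17] gives a dimension-based bound for finding analogs. Those results concern the recurrence of one pattern. The new content here is the comparison with every lag for every partner under noise, the sharp dependence on $J$, and a converse for arbitrary averaging weights.

Section II defines the benchmark and shows the limits of lag criteria. Section III constructs the new views, and Section IV bounds their error on finite noisy records. Section V proves the threshold in Equation (1).

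## II. BACKGROUND

### A. Cross Mapping and the Swept Lag

The embedded signal is observed as

$$y_i=s_i+\sigma\xi_i ,$$

where $\sigma>0$ and the $\xi_i$ are independent standard Gaussians, independent of $s$. A *partner* is any sequence $z_i\in[0,1]$ such that $(s,z)$ is independent of $\xi$ and of any randomization used by the method. It may contain its own noise and need not be a function of $s$. Errors are measured by

$$\|u\|^2=\mathbb E\,\frac1n\sum_{i=1}^n u_i^2 .$$

For a set of delays $T$, write $y_{i,T}=(y_{i-t})_{t\in T}$. The *ideal error* of $T$ is

$$e_T(z)=\inf_f\|z-f(y_{\cdot,T})\|,$$

where $f$ ranges over all measurable functions. No cross map trained on independent data can do better with these delays, whatever its library size.

In dimension $d\ge2$, the lag $\tau$ uses $T=\{0,\tau,\dots,(d-1)\tau\}$, and its ideal error is written $e_\tau$. The sweep covers $1\le\tau\le K$. With sampling interval $\delta$, set

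$$S=(d-1)K,\qquad \Lambda=S\delta,\qquad g=S+1,$$

and assume $g\le n$.

These errors control the usual CCM correlation, pooled over time and realizations. The largest squared correlation attainable from $T$ is $\rho_T^2=1-e_T^2/\operatorname{Var}z$. Any reconstruction $\hat z$ has squared correlation at least $1-\|z-\hat z\|^2/\operatorname{Var}z$, and the correlation is positive when this bound is. Since $e_T\le1/2$, an error of at most $e_T+\epsilon$ gives squared correlation at least $\rho_T^2-(\epsilon+\epsilon^2)/\operatorname{Var}z$.

A *partner-free cross map* is a reconstruction

$$\hat z_i=\sum_{-n\le i'\le i-g}w_{ii'}z_{i'},\qquad w_{ii'}\ge0,\qquad\sum_{i'}w_{ii'}=1,$$

whose weights are the same for all partners. The gap $g$ keeps library windows disjoint from the test window. Standard CCM at a fixed lag, with an earlier library, has this form.

A *list* of $J$ such maps is used as a sweep would be. For each partner, the map with the smallest realized squared error is kept. The norm of the resulting error is denoted $\mathcal E(z)$.

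### B. Information Theory

Entropies are in nats. Call $s(t)$ a *regular signal* if it is a stationary ergodic process with $|s|\le1$, Lipschitz constant $M$, and finite Kolmogorov–Sinai entropy $h$ per unit time. After scaling, a smooth observable of a smooth ergodic flow on a compact manifold is regular. Its entropy equals that of the flow if some delay map is injective.

*Coding* a sample means recording which of finitely many thresholds it exceeds. Four standard facts are used [18, 19].

**(F1)** Let $B$ be a block of $\ell$ consecutive symbols of a stationary finite-alphabet process with entropy rate $h_0$. Then $H(B)\ge\ell h_0$, and the mutual information between $B$ and all earlier symbols is $H(B)-\ell h_0=o(\ell)$.

**(F2)** Fix a coding of $s(i\delta)$ and $\eta,\alpha>0$. There is a constant $C$ such that, for every $\ell$, some set of at most $Ce^{(h+\eta)\delta\ell}$ words of length $\ell$ has probability at least $1-\alpha$. This is the Shannon–McMillan theorem. It applies even if the time-$\delta$ shift is not ergodic, because the flow permutes its ergodic components and so they all have entropy $h\delta$.

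**(F3)** For every $\gamma>0$, there are $\theta>0$ and finitely many thresholds, none an atom of $s(0)$, for which the coded sequence $s(l\theta)$ has entropy rate at least $(h-\gamma)\theta$. This is the Kolmogorov–Sinai theorem, applied to dyadic sampling times and increasing threshold sets.

**(F4)** If a bit can be guessed from $Y$ with error probability $x$, its conditional entropy given $Y$ is at most the binary entropy $H_2(x)$.

### C. Limits of Single Signal Lag Criteria

Consider any rule that computes a lag from each of the two signals separately and returns one of the two. The computation may use the laws of the signals, or pilot data independent of the test data. The rules of References [3, 4] are of this kind.

**Proposition 1.** *Let $s_i$ be stationary, with $|s_i|\le1$, variance $v>0$ and autocorrelation $r$. For any such rule, some delayed copy of $s$ has ideal correlation at least $(1+\sigma^2/v)^{-1/2}$ at a lag $\tau\le K$, while at the selected lag*

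$$\mathbb E\rho^2\le\frac2K\left(1+\frac{2}{\sigma\sqrt{2\pi}}\right)^{d}\sum_{|l|<K}\bigl|r((d-1)l)\bigr| .$$

*If $r$ tends to zero, this bound tends to zero as $K\to\infty$.*

*Proof.* Let partner $l$ be $s_{i-(d-1)l}$, rescaled to $[0,1]$, for $1\le l\le K$. The last coordinate at lag $l$ attains the stated correlation.

Let $Z_l$ be the standardized partners at time zero. The largest eigenvalue of their correlation matrix is at most $\mu=\sum_{|l|<K}|r((d-1)l)|$. Fix a lag, let $p(y|s)$ and $p(y)$ be the conditional and marginal densities of its delay vector, and put $\bar p(y)=\sup_{x\in[-1,1]^d}p(y|x)$. Bessel's inequality gives

$$\sum_l\bigl(\mathbb E[Z_l\,p(y|s)]\bigr)^2\le\mu\,\mathbb E[p(y|s)^2]\le\mu\,\bar p(y)\,p(y).$$

Divide by $p(y)$ and integrate. The left side becomes the sum of the $K$ ideal squared correlations at this lag. The right side becomes $\mu\bigl(1+2/(\sigma\sqrt{2\pi})\bigr)^d$.

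By stationarity, neither of the two candidate lags has a distribution that depends on $l$. The squared correlation at the selected lag is at most the sum of those at the two candidates. Averaging over $l$ proves the claim. ∎

A general guarantee therefore requires something other than a better lag criterion.

## III. ALTERNATIVE EMBEDDING VIEWS

### A. Segmented Legendre Coordinates

Reference [3] rotates the $d$ lagged samples into Legendre coordinates. Here the Legendre basis is applied to consecutive samples as a noise filter, as in References [6, 20].

Let $V$ be a union of disjoint *segments*, each of $R$ consecutive delays. Let $A$ map each segment to its first $p$ orthonormal discrete Legendre coordinates. Then $A$ has $m=p|V|/R$ orthonormal rows, and $P=A^{\mathsf T}A$ is a projection.

Put $\lambda=\max_tP_{tt}$. Keeping segment means gives $\lambda=1/R$, and keeping means and slopes gives $\lambda<4/R$. Assume $d\lambda<1$, and define $\nu>0$ by

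$$(\sigma^2+\nu^2)\,d\lambda=\sigma^2 . \tag{2}$$

Filtering removes some measurement noise. Equation (2) specifies how much rounding noise can be added in its place.

### B. Random Binning

Along each coordinate $k$ of $\mathbb R^m$, use bins of width $W_k=2\nu|G_k|$ with a uniformly random offset. The $G_k$ are standard Gaussian vectors in $\mathbb R^3$, and all these choices are independent. The grid is drawn once for the whole record. The following property is known [21].

**Lemma 2.** *For any fixed point of $\mathbb R^m$, the displacement to the center of its cell has law $N(0,\nu^2I)$. Also, $\mathbb E[1/W_k]=1/(\nu\sqrt{2\pi})$.*

*Proof.* Each coordinate of the displacement is $\nu|G_k|$ times an independent uniform variable on $[-1,1]$. One coordinate of a uniformly random unit vector in $\mathbb R^3$ is also uniform on $[-1,1]$. The product therefore has the law of one coordinate of $\nu G_k$. The second claim follows from $\mathbb E|G_k|^{-1}=\sqrt{2/\pi}$. ∎

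Assign time $i$ to the cell containing $Ay_{i,V}$. The *Legendre cross map* of $V$ sets $\hat z_i$ equal to the mean of $z_{i'}$ over the times $1\le i'\le i-g$ in that cell. If there are none, it sets $\hat z_i=z_{i-g}$.

This map is partner-free. Once the cells are stored, running sums reconstruct each partner in $O(n)$ operations. Cell averaging on ordinary delay vectors was used in Reference [22].

### C. Sharing the Lags Among Several Views

One view may use all delays up to $S$. With $J$ views, each should use only about $S/J$ delays, yet every lag must fit entirely inside one view. Splitting the lags into consecutive blocks wastes a factor of about $d/2$. The next lemma removes this loss, using Følner sets [23] and the minimum-label device of Reference [24].

**Lemma 3.** *For $d\ge2$ and $\eta>0$, there is a constant $C_1$ with the following property. For every $J\ge1$, there are sets $U_1,\dots,U_J\subset[0,1]$, each a union of at most $C_1$ intervals of total length at most $(1+\eta)/J$, such that for every $u\in[0,1/(d-1)]$ some $U_j$ contains $0,u,\dots,(d-1)u$.*

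*Proof.* Let $\beta=\min(\eta,1)/d^2$. Let $\Phi$ consist of all products of primes below $d$ with exponents in $\{0,\dots,N_0\}$. For large $N_0$,

$$|\Phi\,\triangle\,l\Phi|\le\beta|\Phi|\qquad(1\le l<d).$$

Choose $\omega>1$ so close to $1$ that distinct elements of $\bigcup_{l<d}l\Phi$ differ by a factor greater than $\omega$. Give the intervals $[\omega^k,\omega^{k+1})$, $k\in\mathbb Z$, independent uniform labels. Let $\psi(u)$ be the point of $u\Phi$ whose interval has the smallest label.

The points of $u(\Phi\cup l\Phi)$ have independent labels. If the smallest belongs to $u(\Phi\cap l\Phi)$, then $\psi(lu)=\psi(u)$. Hence $\psi(lu)\ne\psi(u)$ has probability at most $\beta$.

Call $u\in[0,1/(d-1)]$ *bad* if $u<\beta$ or if $\psi(lu)\neq\psi(u)$ for some $l<d$. By Fubini's theorem, distinct labels can be fixed so that the bad set has length at most $2\beta$. On $[\beta,1]$, the ratio $\psi(u)/u$ is constant on each of finitely many intervals. The bad set is therefore a finite union of intervals.

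Give $u\in[\beta,1]$ color $j$ if the fractional part of $\Omega\psi(u)$ lies in $[(j-1)/J,j/J)$. On an interval of length $x$ where $\psi(u)=\phi u$, with $\phi\ge1$, each color occupies at most $\Omega\phi x+2$ intervals. Their total length is at most $(x+2/\Omega)/J$. Thus, for a large $\Omega$ independent of $J$, each color has length at most $(1+\beta)/J$ and a number of intervals bounded independently of $J$.

Cut each bad interval into $J$ equal parts. Let $U_j$ consist of $0$, the points of color $j$, and the dilates by $1,\dots,d-1$ of the $j$th parts. Its length is at most

$$\frac{1+\beta+\beta d(d-1)}{J}\le\frac{1+\eta}{J}.$$

A bad $u$ is covered by the dilates. For any other $u$, the points $u,\dots,(d-1)u$ have the same value of $\psi$ and hence the same color. ∎

## IV. IMPACT OF NOISE AND FINITE DATA ON A SINGLE VIEW

This section assumes nothing about the dynamics. The sequences $s$ and $z$ may be deterministic or nonstationary.

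### A. Comparison with Every Lag

Let $n_\Gamma$ count the times $1\le i\le n$ assigned to cell $\Gamma$. Define the filter bias and the sparseness by

$$b=\max_{t\in V}\bigl\|\bigl((I-P)s_{\cdot,V}\bigr)_t\bigr\|,\qquad q=\mathbb E\,\frac1n\sum_\Gamma\min(n_\Gamma,g).$$

**Theorem 4.** *For every partner $z$ and every $T\subset V$ with $|T|\le d$, the Legendre cross map satisfies*

$$\|z-\hat z\|\le e_T(z)+\frac{\sqrt d\,b}{2\sigma}+\sqrt{2q}. \tag{3}$$

*Proof.* Fix a competitor $f$, which may be assumed to take values in $[0,1]$. The proof first simulates the noisy delay vector from the cell, in the manner of Blackwell [25]. It then accounts for learning the cell means.

Let $x_i$ be the center of the cell of time $i$. By Lemma 2, conditionally on $(s,z)$,

$$x_i\sim N\bigl(As_{i,V},(\sigma^2+\nu^2)I\bigr).$$

Thus $(A^{\mathsf T}x_i)_T$ is Gaussian with mean $(Ps_{i,V})_T$ and covariance $(\sigma^2+\nu^2)P_{TT}$. The largest eigenvalue of $P_{TT}$ is at most its trace, which is at most $d\lambda$. By Equation (2), there is an independent centered Gaussian vector $\zeta$ with covariance $\sigma^2I-(\sigma^2+\nu^2)P_{TT}$.

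Define $F(x)=\mathbb E_\zeta f\bigl((A^{\mathsf T}x)_T+\zeta\bigr)$. Jensen's inequality gives

$$\|z-F(x)\|\le\bigl\|z-f\bigl((Ps_{\cdot,V})_T+\sigma\xi_{\cdot,T}\bigr)\bigr\|. \tag{4}$$

Two Gaussian densities $p_0,p_1$ with covariance $\sigma^2I$, whose means differ by $a$, satisfy

$$\int(\sqrt{p_0}-\sqrt{p_1})^2=2\bigl(1-e^{-|a|^2/8\sigma^2}\bigr)\le\frac{|a|^2}{4\sigma^2}.$$

Since $|z_i-f|\le1$, the triangle inequality in $L^2$ shows that the root mean square values of $z_i-f$ under these densities differ by at most $|a|/(2\sigma)$. Apply this with $a=((I-P)s_{i,V})_T$, and use Minkowski's inequality over $i$ and $(s,z)$. Equation (4) becomes

$$\|z-F(x)\|\le\|z-f(y_{\cdot,T})\|+\frac{\sqrt d\,b}{2\sigma}. \tag{5}$$

Next, list the partner values in one cell in time order as $u_1,u_2,\dots$, and let $\mu_l$ be the mean of the first $l$. Adding $u_l$, for $l\ge2$, increases the sum of squares about the mean by $\frac{l}{l-1}(u_l-\mu_l)^2$. Hence, for every constant $a$,

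$$\sum_l(u_l-\mu_l)^2\le\sum_l(u_l-a)^2 .$$

This is the "be the leader" inequality [26]. Let $\bar z_i$ be the running mean of the cell of $i$, including $z_i$. Since $F(x_i)$ is constant on each cell,

$$\|z-\bar z\|\le\|z-F(x)\|. \tag{6}$$

At the $l$th visit to a cell, $\hat z_i$ omits at most the last $g$ values used by $\bar z_i$. If it omits them all, then $l\le g$. In either case, $|\bar z_i-\hat z_i|\le\min(1,g/l)$. Since

$$\sum_{l\le n_\Gamma}\min(1,g^2/l^2)\le2\min(n_\Gamma,g),$$

it follows that $\|\bar z-\hat z\|\le\sqrt{2q}$. Combine this with Equations (5) and (6), and take the infimum over $f$. ∎

If $V$ contains $0,\dots,S$, one view therefore competes with every lag in the sweep. It also competes with every nonuniform choice of $d$ delays in that range. Conditioning on a separate training record extends the comparison to any cross map trained on that record. Applying the theorem to each signal in turn covers both directions of CCM.

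Both extra terms can be estimated from $y$ and $\sigma$. The sparseness is an expected count of observed cell occupancies. The bias follows from

$$\bigl\|((I-P)y_{\cdot,V})_t\bigr\|^2=\bigl\|((I-P)s_{\cdot,V})_t\bigr\|^2+\sigma^2(1-P_{tt}).$$

### B. Accounting for Sparse Cells

Although the view has $m$ coordinates, its sparseness is governed mainly by the number of distinct clean windows.

**Proposition 5.** *Suppose there are $N$ fixed vectors such that, except for an expected fraction $\alpha$ of times, $s_{i,V}$ lies within $\sigma/\sqrt R$ of one of them in every coordinate. Then*

$$q\le\alpha+\left(\frac{gN\,e^{5m\sigma/\nu}}{n}\right)^{1/2}. \tag{7}$$

*Proof.* Condition on $s$. Assign each covered time to one of the vectors, with $n_r$ times assigned to vector $r$.

Every row of $A$ is a unit vector supported on $R$ delays. For times assigned to $r$, coordinate $k$ of $As_{i,V}$ therefore lies in a fixed interval $I_{rk}$ of length $2\sigma$. The coordinates of $A\xi_{i,V}$ are independent standard Gaussians. Given the grid, such a time lands in $\Gamma=\prod_k\Gamma_k$ with probability at most

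$$\pi_{r\Gamma}=\prod_k\exp\left(-\frac{\operatorname{dist}(\Gamma_k,I_{rk})^2}{2\sigma^2}\right).$$

Let $n'_\Gamma$ count the covered times in $\Gamma$. Then

$$\min(n_\Gamma,g)\le(n_\Gamma-n'_\Gamma)+\sqrt{g\,n'_\Gamma}.$$

By Jensen's inequality and subadditivity of the square root, the expectation of $\sqrt{n'_\Gamma}$ over the noise is at most $\sum_r\sqrt{n_r\pi_{r\Gamma}}$.

The sum $\sum_\Gamma\sqrt{\pi_{r\Gamma}}$ factors over the coordinates. Averaging factor $k$ over its offset gives

$$\frac1{W_k}\int_{\mathbb R}\exp\left(-\frac{\operatorname{dist}([x,x+W_k],I_{rk})^2}{4\sigma^2}\right)dx=1+\frac{(2+2\sqrt\pi)\sigma}{W_k}.$$

By Lemma 2, its mean over $W_k$ is at most $e^{5\sigma/(2\nu)}$. Finally, $\sum_r\sqrt{n_r}\le\sqrt{Nn}$. Dividing by $n$ gives Equation (7). ∎

For a limit cycle of period $t_0$ and Lipschitz constant $M$, one may take $\alpha=0$ and $N=\lceil Mt_0\sqrt R/\sigma\rceil$, whatever the window length.

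## V. IMPACT OF RECORD LENGTH ON THE NUMBER OF VIEWS

**Theorem 6.** *Let $s_i=s(i\delta)$ be samples of a regular signal with entropy $h$. Fix $d\ge2$, $\sigma>0$ and $\gamma>0$, and let $K=K_n=n^{o(1)}$.*

*(a) For every $\epsilon>0$, there is $\delta_0>0$ such that the following holds for each $\delta<\delta_0$ and all large $n$. Whenever $J\ln n\ge(h+\gamma)\Lambda$, there is a list of $J$ Legendre cross maps such that, for every partner,*

$$\mathcal E(z)\le\min_{\tau\le K}e_\tau(z)+\epsilon .$$

*(b) There are $c_0,C_0,\delta_1>0$, depending only on $d$, $\gamma$ and the law of $s$, such that the following holds for each $\delta<\delta_1$ and all large $n$. Whenever $J\ln n\le(h-\gamma)\Lambda$, every list of $J$ partner-free cross maps has a partner with*

$$\mathcal E(z)\ge c_0\qquad\text{and}\qquad\min_{\tau\le K}e_\tau(z)\le C_0\sigma .$$

*This partner is a smooth function of one delayed value of $s$. The conclusion holds even if the weights are chosen with knowledge of the clean signal.*

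Let $J^*$ be the smallest size of a list that comes within $\epsilon$ of the ideal sweep for every partner. If $0<\gamma<h$ and $C_0\sigma+\epsilon<c_0$, then for small $\delta$ and large $n$ the theorem gives

$$\frac{(h-\gamma)\Lambda}{\ln n}<J^*\le\left\lceil\frac{(h+\gamma)\Lambda}{\ln n}\right\rceil. \tag{8}$$

Neither bound depends on $d$ or on the number of lags, except through the span $\Lambda$.

### A. Sufficiency Above the Threshold

*Proof of (a).* Take $p=1$ and $R=\lceil\delta^{-5/6}\rceil$. Then

$$b\le MR\delta,\qquad \nu=\sigma\sqrt{R/d-1},\qquad \frac{5m\sigma}{\nu}=\kappa\,\delta|V|,$$

where $\kappa=5/\bigl(R\delta\sqrt{R/d-1}\bigr)$. Both $R\delta$ and $\kappa$ tend to zero with $\delta$. Choose $\eta$ and $\delta_0$ so that, for $\delta<\delta_0$, one has $R>d$ and

$$\frac{\sqrt d\,MR\delta}{2\sigma}\le\frac\epsilon2,\qquad(1+\eta)(h+\eta+\kappa)\le h+\frac\gamma2 .$$

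Fix such a $\delta$. Divide the nonnegative integers into consecutive segments of length $R$. With $U_j$ from Lemma 3, let $V_j$ be the union of the segments that contain an integer point of $SU_j$.

Taking $u=\tau/S$ in that lemma shows that the delays of each lag $\tau\le K$ lie in some $V_j$. Each $V_j$ consists of at most $C_1$ runs of consecutive delays, and

$$|V_j|\le(1+\eta)S/J+2RC_1 .$$

Code the samples using intervals of length at most $2\sigma/\sqrt R$, and put $\alpha=\epsilon^2/16$. Apply (F2) to each run, with exceptional probability $\alpha/C_1$. The interval midpoints of the resulting words supply the vectors required by Proposition 5, with

$$\ln N\le(h+\eta)\delta|V_j|+O(1).$$

Here and below, $O(1)$ is independent of $n$, $K$ and $J$. Therefore

$$\ln\bigl(Ne^{5m\sigma/\nu}\bigr)\le\Bigl(h+\frac\gamma2\Bigr)\frac\Lambda J+O(1)\le\frac{h+\gamma/2}{h+\gamma}\ln n+O(1).$$

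Since $g=n^{o(1)}$, Equation (7) gives $q\le\alpha+o(1)$ uniformly over the views. For large $n$, this implies $\sqrt{2q}\le\epsilon/2$.

Apply Theorem 4 to a view containing the best lag for $z$. Keeping the best realized reconstruction in the list can only reduce the error. ∎

### B. Necessity Below the Threshold

The idea is that $J$ good cross maps would describe a new window by pointing to $J$ old ones. The pointers carry only about $J\ln n$ nats, while the window carries $h\Lambda$.

*Proof of (b).* Assume $h>\gamma$, since otherwise there is nothing to prove. The hypothesis implies $\Lambda\ge(\ln n)/h\to\infty$ and, for $n\ge3$, $J\le h\Lambda$.

*The partners.* By (F3), choose $\theta$ and a set of $k$ thresholds whose coded sequence has entropy rate at least $(h-\gamma/2)\theta$. For $\Delta>0$, let

$$\beta=\max_a\Pr\bigl(|s(0)-a|\le\Delta\bigr),$$

where $a$ ranges over the thresholds. Choose $\Delta$ and $c_0$ so small that $\beta+2c_0\le1/2$ and

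$$2k\,H_2(\beta+2c_0)\le\gamma\theta/4. \tag{9}$$

Set $\delta_1=\min(\theta,\Delta/M)/(d-1)$ and $L=\lfloor\Lambda/\theta\rfloor$.

For $1\le l\le L$, let $t_l$ be the largest multiple of $d-1$ not exceeding $l\theta/\delta$. Then $d-1\le t_l\le S$, and

$$|s(i\delta-l\theta)-s_{i-t_l}|\le\Delta. \tag{10}$$

Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,-1]$, equals $1$ on $[1,\infty)$, and has $\chi(0)=1/2$. Consider the $kL$ partners

$$z_i^{l,a}=\chi\bigl((s_{i-t_l}-a)/\Delta\bigr).$$

The lag $t_l/(d-1)$ observes $y_{i-t_l}$. Substituting this for $s_{i-t_l}$ reconstructs the partner with error at most $C_0\sigma$, where $C_0=\max|\chi'|/\Delta$.

Suppose, for a contradiction, that all these partners have $\mathcal E<c_0$. Let $D$ be the random table recording which map is kept for each of them. Then $H(D)\le kL\ln J$.

*The information in a window.* Let $X_i$ be the array of $kL$ bits $\mathbf 1\{s(i\delta-l\theta)>a\}$. By (F1),

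$$H(X_i)\ge(h-\gamma/2)\,\theta L. \tag{11}$$

Let $Q_i$ be the code of $s_i$. Write $B_i=(Q_{i-S},\dots,Q_i)$ for the current block and $Y_i=(Q_{i'})_{i'<i-S}$ for its past.

*Description by pointers.* For each time $i$ and each of the $J$ maps, draw one library time at random according to that map's weights. Each pointer has at most $2n$ possible values.

To guess bit $(l,a)$ of $X_i$, take the pointer $i'$ of the map $D(l,a)$ and output $\mathbf 1\{s_{i'-t_l}>a\}$. Since $i'\le i-g$, the guess is a function of the pointers, $D$ and $Y_i$.

Except on an event of probability at most $\beta$, one has $|s_{i-t_l}-a|>\Delta$. By Equation (10), $z_i^{l,a}$ then equals the bit being guessed. A wrong guess requires $|z_{i'}^{l,a}-z_i^{l,a}|\ge1/2$. Because $z_i^{l,a}$ is $0$ or $1$, the mean of this difference over the pointer is exactly $|\hat z_i^{l,a}-z_i^{l,a}|$, where $\hat z^{l,a}$ is the kept reconstruction.

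By Markov's inequality, the error probability averaged over $i$ is at most $\beta+2c_0$. Fact (F4) and concavity of $H_2$ give

$$\frac1n\sum_iH(X_i\mid D,Y_i)\le J\ln(2n)+kL\,H_2(\beta+2c_0). \tag{12}$$

*The information in the past and the table.* The chain rule gives

$$I(X_i;D,Y_i)\le I(B_i;Y_i)+I(B_i;D\mid Y_i)+H(X_i\mid B_i). \tag{13}$$

The first term is $o(\Lambda)$ by (F1), since $\delta$ is fixed. The last is at most $kL\,H_2(\beta)$, by Equation (10) and (F4).

For the middle term, each symbol belongs to at most $S+1$ blocks. Hence

$$\sum_{i=1}^nI(B_i;D\mid Y_i)\le(S+1)\sum_{i=1-S}^nI\bigl(Q_i;D\mid(Q_{i'})_{i'<i}\bigr)\le(S+1)H(D).$$

Its average is at most $(S+1)kL(\ln J)/n$, which is $o(\Lambda)$ because $S=n^{o(1)}$.

Add Equation (12) to the average of Equation (13), and use Equations (9) and (11). Since $\theta L=\Lambda+O(1)$ and $J\ln2=o(\Lambda)$, the result is

$$(h-3\gamma/4)\,\Lambda\le J\ln n+o(\Lambda).$$

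The remainder is uniform over lists. For large $n$, this contradicts $J\ln n\le(h-\gamma)\Lambda$. ∎

## VI. CONCLUSION

Reference [3] sought a choice, made from the individual signals, that performs like the best swept lag. Proposition 1 shows that selecting a lag cannot achieve this in general. A randomly binned Legendre view does achieve it, up to the explicit terms in Equation (3), for every bounded partner and against the ideal performance of each lag. One view suffices for a finely sampled signal once $\ln n$ exceeds $h\Lambda$. For shorter records, about $h\Lambda/\ln n$ views are sufficient and, at small noise, necessary.

The guarantee assumes white Gaussian noise of known level, and the view uses more samples than a $d$-dimensional delay vector. The constant in Equation (8) is asymptotic, and the constants in Lemma 3 and (F2) may be large. For a particular record, Equation (3) is the relevant bound. The converse concerns nonnegative averaging weights, as used in CCM, and does not cover regression with signed weights. No numerical results are claimed, so performance on the thruster data of Reference [3] remains to be measured. The exact threshold at a fixed large noise level remains open.
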